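\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The van Geemen--Top conjecture]{The van Geemen--Top conjecture on three dimensional selfdual representations}
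\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen and Top conjectured that the selfdual Galois representations in their two-parameter family are twisted symmetric squares of elliptic curves. We prove this for all parameters and over every field of characteristic not $2$, with an explicit curve and an explicit twist. The isomorphism comes from a dominant rational map from a product of curves, and it extends to cyclic covers of any degree prime to the characteristic. As applications, we decide when the representations are irreducible and prove the Tate conjecture for all the underlying surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic not $2$, and let $a,s\in K$ with $a\neq\pm1$ and $s\neq0$. Van Geemen and Top \cite{GT95} start from the rational elliptic surface
$$
\cS_{a,s}:\quad y^2=x\bigl(x^2+2(s^2(a+1)+at^2)x+t^4\bigr)
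$$
and pull it back along the cyclic quartic cover
\begin{equation}\label{cover}
t=s\,\frac{z^4-6z^2+1}{4z(z^2-1)},\qquad\text{whose group is generated by }\ \sigma(z)=\frac{1+z}{1-z}.
\end{equation}
The result is an elliptic surface $\cA_{a,s}$ of geometric genus $3$. Divide $H^2(\cA_{a,s})$ by the classes of the zero section and the fibre components. The $\sqrt{-1}$-eigenspace of $\sigma$ in the quotient is a selfdual $3$-dimensional representation $(V_\ell)_{a,s}$ of $G_K$. When $K$ is a number field, van Geemen and Top conjecture that it is a twist of the symmetric square of an elliptic curve defined over $K$ or over a quadratic extension of $K$ (\cite[\S5.4]{GT95}; we follow the account in \cite[\S1, \S2.2]{Duan}).

Fix $r\in\Kb$ with $r^2=(1-a)/2$, put $L=K(r)$, and let
$$
E_a:\quad y^2=x^3+2x^2+\frac{1+r}{2}\,x .
$$
This curve is $2$-isogenous over $\Kb$ to the curve obtained by changing the sign of $r$. The isogeny extends the $G_L$-representation $\Sym^2H^1(E_a)$ to a $G_K$-representation $\Sym^2_KH^1(E_a)$ with determinant $\Ql(-3)$; see subsection \ref{sub-descent}. For $c\in K^\times$ let $\theta_c$ be the character of $K(\sqrt c)/K$. Our main result settles the conjecture.

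\begin{Thm}\label{Thm1}
For all $K$, $a$, $s$ as above and every prime $\ell\neq\operatorname{char}K$,
$$
\theta_{1-a}\otimes(V_\ell)_{a,s}\simeq\Sym^2_KH^1(E_a).
$$
In particular, let $K$ be a number field and let $\mathfrak p\nmid2\ell$ be a prime of norm $q$ at which $1+a$ and $1-a$ are units. Let $\mathfrak P$ be a prime of $L$ above $\mathfrak p$, and let $\tau$ be the trace of Frobenius of $E_a$ at $\mathfrak P$. Then $(V_\ell)_{a,s}$ is unramified at $\mathfrak p$, and
\begin{equation}\label{trace}
\tr\bigl(F_{\mathfrak p}\,|\,(V_\ell)_{a,s}\bigr)=
\begin{cases}
\left(\frac{2}{q}\right)(\tau^2-q)&\text{if $\mathfrak P$ has norm $q$,}\\[4pt]
\left(\frac{-1}{q}\right)\tau-\left(\frac{2}{q}\right)q&\text{if $\mathfrak P$ has norm $q^2$.}
\end{cases}
\end{equation}
\end{Thm}

\begin{Rmk}
In \cite{Duan} the twist is required to have the form $\delta\circ N_{K/\Q}$ for a Dirichlet character $\delta$. The character $\theta_{1-a}$ has this form if $K=\Q$ or $L=K$, but not always. However, it agrees with $\theta_2$ on $G_L$. So $\theta_2\otimes(V_\ell)_{a,s}$ is also an extension of $\Sym^2H^1(E_a)$ to $G_K$, and with this extension the single character $\delta=\left(\frac2\cdot\right)$ works for every $K$, $a$ and $s$.
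\end{Rmk}

The one earlier proof of a case of the conjecture that we know of is due to Duan \cite{Duan}. He treats $K=\Q(\sqrt{-3})$, $a^2=-3$, $s=1$ by a refinement of the Faltings--Serre method and about two weeks of computation; Remark \ref{Rmk-Duan} compares the two statements. Duan and Wang \cite{DW} study the irreducibility of $(V_\ell)_{a,1}$ for $a\in\Q$. They deduce the Tate conjecture for $\cA_{a,1}$ for a density one set of $\ell$, provided that $a\equiv2,3\pmod5$ and neither of $2(1\pm a)$ is a square. They leave open whether these surfaces are quotients of varieties for which the Tate conjecture is known.

We show that they are dominated by products of curves, and this is how we prove Theorem \ref{Thm1}. The degree of the cover plays no role in the construction. The substitution $(x,y,t)\mapsto(s^2x,s^3y,st)$ reduces everything to $s=1$, which we assume from now on. Let $n\geq2$ be invertible in $K$, and define a rational function $t=[n]z$ over the prime field by
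\begin{equation}\label{cover-n}
\frac{t+i}{t-i}=\Bigl(\frac{z+i}{z-i}\Bigr)^n,\qquad i=\sqrt{-1}.
\end{equation}
For $n=4$ this is (\ref{cover}). Let $\cA_n$ be the minimal elliptic surface obtained from $\cS=\cS_{a,1}$ by this base change. Let $C$ be the smooth projective curve over $L$, of genus $n-1$, given by
$$
y^2=r\Bigl(\frac{1+r}{2}\,t^2-\frac{1-r}{2}\Bigr),\qquad t=[n]z,
$$
and define $\tilde C$ by changing the sign of $r$. Let $P$ be $C\times\tilde C$ if $L=K$, and the Weil restriction of $C$ from $L$ to $K$ otherwise. In both cases $P_L=C\times\tilde C$. For a character $\chi$ of the group of the cover, let $V_\chi$ be the $\chi$-eigenspace in $H^2(\cA_n)$ modulo the zero section and the fibre components, and let $H_\chi$ be the $\chi$-eigenspace in $H^1(C)$.

\begin{Thm}\label{Thm2}
\begin{enumerate}
\item There is a dominant rational map $\Phi:P\dashrightarrow\cA_n$ defined over $K$.
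\item Suppose that the cover $(\ref{cover-n})$ is Galois over $K$, as it always is for $n=4$. Let $\chi$ have order $d>1$, and let $\zeta\in\Kb$ be a primitive $d$th root of unity. Then $\dim H_\chi=2$, and the graph of $\Phi$ induces an isomorphism of $G_K$-representations
$$
V_\chi\simeq\theta_{2(1-a)(2-\zeta-\zeta^{-1})}\otimes\Sym^2_KH_\chi .
$$
\end{enumerate}
\end{Thm}

The isomorphism in (2) lifts to Chow motives over $K$ (Proposition \ref{Prop-Chow}). The two theorems have the following consequences. The first of them shows that the field $L$ in Theorem \ref{Thm1} cannot be made smaller when $E_a$ has no complex multiplication.

\begin{Thm}\label{Thm3}
\begin{enumerate}
\item Let $K$ be a number field. For every $\ell$, the representation $(V_\ell)_{a,s}$ is irreducible if and only if $E_a$ has no complex multiplication over $\Kb$. In that case, if $E_0$ is an elliptic curve over a finite extension $F$ of $K$ and $\Sym^2H^1(E_0)\simeq(V_\ell)_{a,s}$ on an open subgroup of $G_F$, then $L\subset F$.
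\item If $K$ is finitely generated, the Tate conjecture for divisors holds for every $\cA_n$ and every $\ell\neq\operatorname{char}K$.
\item Let $E_a^\flat$ be the curve $y^2=x^3+2rx^2+x$. The geometric Picard number of $\cA_{a,s}$ is
$$
34+2\rank\End_{\Kb}(E_a)+\rank\End_{\Kb}(E_a^\flat).
$$
\item Every power of $\cA_{a,s}$ satisfies the Hodge conjecture if $K=\mathbb C$, and the Tate conjecture in all codimensions if $K$ is finite.
\end{enumerate}
\end{Thm}

Two known ideas lie behind the proof. One is Clausen's identity
$$
{}_3F_2\bigl(\tfrac12,c,1-c;1,1;4m(1-m)\bigr)={}_2F_1(c,1-c;1;m)^2 .
$$
Taking $c=1/4$ and $4m(1-m)=(1+a)/2$ suggested the curve $E_a$, although the identity is not used below. It has a finite field version \cite{EG} and geometric versions for several families of surfaces \cite{AOP,GT06,CDM}. In particular, Naskr\k{e}cki \cite{Nas} attaches a twist of $E_a$ to a pencil of quartic K3 surfaces. The other idea is Berger's construction \cite{Ber} of towers of surfaces dominated by products of curves. Over $\Kb$, the quotient of $P$ by the antidiagonal action of the covering group is one of her surfaces, of the kind whose Mordell--Weil ranks Ulmer studies in \cite[\S9]{Ulm}. What we add is the map to the surfaces of van Geemen and Top, its descent to $K$, and the determination of the Galois action.

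The paper is arranged as follows. Section \ref{sec-background} defines the two sides of Theorem \ref{Thm1}. In section \ref{sec-product} we write down $\Phi$, compute its effect on cohomology and prove Theorem \ref{Thm2}. In section \ref{sec-main} we take $n=4$, replace $C$ by $E_a$ and obtain Theorem \ref{Thm1}. Section \ref{sec-cycles} contains the applications. No step relies on a computer.

\subsection*{Notations}
\begin{itemize}
\item $\Kb$ is an algebraic closure of $K$ and $G_K=\operatorname{Aut}(\Kb/K)$. The $\ell$-adic cyclotomic character is $\cyc$.
\item $H^j(X)=H^j_{\text{\'et}}(X_{\Kb},\Ql)$. For an elliptic curve, $H^1$ is dual to the Tate module. Accordingly $F_{\mathfrak p}$ is the geometric Frobenius.
\item $m=(1+r)/2$ and $\tilde m=(1-r)/2$. Thus $m+\tilde m=1$ and $4m\tilde m=(1+a)/2$, and none of $r,m,\tilde m$ is zero.
\item $E=E_a$. A tilde on a curve or a map means that $r$ is replaced by $-r$. The character of $L/K$ is $\theta_{2(1-a)}$.
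\item Automorphisms act on cohomology by pullback. The projector onto the $\chi$-eigenspace is $\pr_\chi$, and $\bar\chi=\chi^{-1}$.
\end{itemize}

\section{Background of the two representations}\label{sec-background}

\subsection{Descent of a symmetric square}\label{sub-descent}
We use a projective form of Ribet's construction \cite[\S6]{Rib}, which needs no splitting of a cocycle.

\begin{Def}
A \emph{descent datum} $(H,\tilde H,M)$ consists of two $2$-dimensional $\Ql$-vector spaces, an isomorphism $M:\tilde H\to H$, and a representation of $G_K$ on $H\oplus\tilde H$, such that:
\begin{enumerate}
\item each $g\in G_L$ preserves both summands, $\det(g|H)=\cyc(g)^{-1}$, and $gMg^{-1}$ is a scalar multiple of $M$;
\item each $g\notin G_L$ exchanges the summands, and $gMg^{-1}$ is a scalar multiple of $M^{-1}$.
\end{enumerate}
\end{Def}

Put $A_g=g|_H$ for $g\in G_L$, and $A_g=Mg|_H$ for $g\notin G_L$. By the conditions on $M$, the product $A_gA_h$ is a scalar multiple of $A_{gh}$. Hence
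$$
g\longmapsto\cyc(g)^{-1}\det(A_g)^{-1}\Sym^2(A_g)
$$
is a representation of $G_K$, which we call $\Sym^2_KH$. It restricts to $\Sym^2H$ on $G_L$, has determinant $\cyc^{-3}$, and depends only on the projective representation $g\mapsto A_g$.

\begin{Lem}\label{Lem-linear}
Let $G_K$ act on $H\otimes\tilde H$ as on a summand of $\bigwedge^2(H\oplus\tilde H)$. Let $\Sigma\subset H\otimes\tilde H$ be the preimage of the symmetric tensors under $1\otimes M$. Then $\Sigma$ is $G_K$-stable. If $G_K$ acts on the line $(H\otimes\tilde H)/\Sigma$ by $\epsilon\cyc^{-1}$, then
$$
\Sigma\simeq\epsilon\,\theta_{2(1-a)}\otimes\Sym^2_KH .
$$
\end{Lem}

\begin{proof}
Identify $\tilde H$ with $H$ by $M$. The restrictions of $g$ to the two summands then both become scalar multiples of $A_g$. So there is a scalar $c_g$ such that $g$ acts on $H\otimes H$ by $c_g(A_g\otimes A_g)$ if $g\in G_L$, and by this map composed with the exchange of the factors otherwise. Thus $g$ acts on $\Sigma$ by $c_g\Sym^2(A_g)$, and on the quotient by $\theta_{2(1-a)}(g)\,c_g\det A_g$. Solving for $c_g$ gives the result.
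\end{proof}

\subsection{The symmetric square of $E_a$}
The formula
\begin{equation}\label{isogeny}
\varphi(x,y)=\Bigl(-\frac{y^2}{2x^2},\ \frac{y(x^2-m)}{2\sqrt{-2}\,x^2}\Bigr)
\end{equation}
defines a $2$-isogeny $E\to\tilde E$. Indeed, its first coordinate $x'$ satisfies $x'+1=-(x+m/x)/2$, so that $x'^2+2x'+\tilde m=(x-m/x)^2/4$. Define $\tilde\varphi:\tilde E\to E$ with the same $\sqrt{-2}$. The first coordinate of $\tilde\varphi\varphi$ is $(x^2-m)^2/(4y^2)$, as in the duplication formula, and both isogenies multiply $dx/y$ by $-\sqrt{-2}$. Hence $\tilde\varphi\varphi=[-2]$.

The conjugate of $\varphi$ by $g$ is $\theta_{-2}(g)\varphi$ if $g\in G_L$, and $\theta_{-2}(g)\tilde\varphi$ otherwise. So $(H^1(E),H^1(\tilde E),\varphi^*)$ is a descent datum. It defines the representation $\Sym^2_KH^1(E)$ of Theorem \ref{Thm1}.

\begin{Lem}\label{Lem-trace}
The trace of $g$ on $\Sym^2_KH^1(E)$ is
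$$
\begin{cases}
\tr(g|H^1(E))^2-\cyc(g)^{-1}&\text{if }g\in G_L,\\
\cyc(g)^{-1}-\theta_{-2}(g)\tr(g^2|H^1(E))&\text{if }g\notin G_L.
\end{cases}
$$
\end{Lem}

\begin{proof}
The first case is clear. In the second, $\det A_g=2\cyc(g)^{-1}$ because $\deg\varphi=2$, and
$$
A_g^2=\varphi^*(g\varphi^*g^{-1})g^2=-2\theta_{-2}(g)\,g^2 .
$$
Now use $\tr\Sym^2(A_g)=\tr(A_g^2)+\det A_g$.
\end{proof}

\subsection{The representations of van Geemen and Top}\label{sub-GT}
Let $T\subset\PP^1$ be the complement of $\{\pm i\}$. It is a torus over $K$ for the law
$$
z_1*z_2=\frac{z_1z_2-1}{z_1+z_2}.
$$
The identity is $\infty$, the inverse of $z$ is $-z$, and the point of order two is $0$. The function $w=(z+i)/(z-i)$ identifies $T$ with $\mathbb G_m$ over $K(i)$. We have $w^{\pm1}=\alpha\pm i\beta$, where
$$
\alpha=\frac{z^2-1}{z^2+1},\qquad\beta=\frac{2z}{z^2+1},
$$
and $(\alpha,\beta)$ identifies $T$ over $K$ with the circle $\alpha^2+\beta^2=1$. The map $[n]$ of (\ref{cover-n}) is the $n$th power map of $T$. It is totally ramified over $t=\pm i$, and its group is $T[n]$ acting by translation. So the cover is Galois over $K$ exactly when $T[n]\subset T(K)$. For instance $T[4]=\{\infty,0,\pm1\}$, and $\sigma$ is the translation by $-1$.

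The substitution $x=t^2X$, $y=t^3Y$ turns the equation of $\cS$ into
\begin{equation}\label{model}
Y^2=X\bigl(X^2+(4\lambda-2)X+1\bigr),\qquad\lambda=4m\tilde m\,\frac{1+t^2}{t^2}.
\end{equation}
The intersection form is nondegenerate on the span of the zero section and the fibre components of $\cA_n$. We therefore regard $V_\chi$ as a subspace of the orthogonal complement of this span in $H^2(\cA_n)$.

We will use the following case of the Grothendieck--Ogg--Shafarevich formula \cite[V.2.12]{Mil}. Let $\mathcal G$ be a tame lisse sheaf on an open set $j:U\hookrightarrow\PP^1_{\Kb}$, and suppose that it has no inertia invariants at some point. Then
\begin{equation}\label{GOS}
\dim H^1(\PP^1,j_*\mathcal G)=-2\rank\mathcal G+\sum_{x\notin U}\operatorname{codim}\mathcal G^{I_x}.
\end{equation}
For $n=4$ and $\chi$ of order $4$, the next lemma is part of \cite[Prop.~5.2]{GT95}.

\begin{Lem}\label{Lem-dim}
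If $\chi\neq1$, then $\dim V_\chi=3$.
\end{Lem}

\begin{proof}
Up to a nonzero constant, the discriminant of $\cS$ is $t^8(t^2+1)((a-1)t^2+a+1)$. It has five distinct zeros, and $a+1+at^2$ vanishes at none of them. So $\cS$ has a fibre $I_8$ at $t=0$ and four fibres $I_1$, two of which lie over $t=\pm i$. The fibre at infinity is smooth.

Let $\mathcal F$ be the sheaf formed by the $H^1$ of the smooth fibres of $\cS$. By the Leray spectral sequence, $V_\chi\simeq H^1(\PP^1,j_*(\mathcal F\otimes\mathcal L_\chi))$, where $\mathcal L_\chi$ is the $\chi$-part of $[n]_*\Ql$. At the five points, the monodromy of $\mathcal F$ is tame, unipotent and nontrivial. So the codimension in (\ref{GOS}) is $2$ at $t=\pm i$ and $1$ at the other three points. The dimension is $-4+7=3$.
\end{proof}

\section{A product of curves and proof of Theorem \ref{Thm2}}\label{sec-product}

\subsection{The rational map}
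Let $(z_1,y_1)$ and $(z_2,y_2)$ be the coordinates on $C$ and $\tilde C$, and put $t_j=[n]z_j$. The equations of the two curves are $y_j^2=rf_j$, where
$$
f_1=mt_1^2-\tilde m,\qquad f_2=m-\tilde mt_2^2 .
$$
Put $h_1=f_1(1+t_2^2)$ and $h_2=f_2(1+t_1^2)$. Expanding, and using $m+\tilde m=1$, we find the two identities on which everything rests:
\begin{equation}\label{identities}
h_1-h_2=t_1^2t_2^2-1,\qquad f_1f_2+m\tilde m(t_1t_2+1)^2=(mt_1+\tilde mt_2)^2 .
\end{equation}
Define
$$
u=\frac{h_1+h_2}{h_1-h_2},\qquad v=\frac{r(mt_1+\tilde mt_2)}{y_1y_2}.
$$
The group $T[n]$ acts on $C$, $\tilde C$ and $\cA_n$ by translating the $z$-coordinate and fixing the others.

\begin{Prop}\label{Prop-map}
In the coordinates $(\ref{model})$, the formulas
$$
z=z_1*z_2,\qquad X=\frac{u^2}{v^2},\qquad Y=\frac uv\,(X+1-2u^2)
$$
define a dominant rational map $\Phi:P\dashrightarrow\cA_n$ over $K$. For $\kappa_1,\kappa_2\in T[n]$ it satisfies $\Phi\circ(\kappa_1,\kappa_2)=(\kappa_1*\kappa_2)\circ\Phi$.
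\end{Prop}

\begin{proof}
We have $t=[n]z=t_1*t_2$, and hence
$$
\lambda=4m\tilde m\,\frac{(1+t_1^2)(1+t_2^2)}{(t_1t_2-1)^2}.
$$
On the other hand, (\ref{identities}) gives
$$
1-u^2=-\frac{4f_1f_2(1+t_1^2)(1+t_2^2)}{(t_1^2t_2^2-1)^2},\qquad
1-v^2=-\frac{m\tilde m(t_1t_2+1)^2}{f_1f_2}.
$$
Therefore $(1-u^2)(1-v^2)=\lambda$. Since $u^2=Xv^2$, it follows that
$$
(X+1-2u^2)^2=(X+1)^2-4X(u^2+v^2-u^2v^2)=X^2+(4\lambda-2)X+1 .
$$
Multiplying by $X$ gives (\ref{model}). So $\Phi$ is a rational map over $L$. It is equivariant because $u$ and $v$ involve only the $t_j$ and $y_j$.

Suppose $L\neq K$. Then $K(P)$ is the subfield of $L(C\times\tilde C)$ fixed by the involution that changes the sign of $r$ and exchanges $(z_1,y_1)$ with $(z_2,y_2)$. This involution exchanges $m$ with $\tilde m$, sends $(h_1,h_2)$ to $(-h_2,-h_1)$, and sends $(u,v)$ to $(-u,-v)$. It fixes $z$, $X$ and $Y$, so $\Phi$ is defined over $K$.

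Finally, choose $c\in C(\Kb)$ with $y_1(c)=0$. There $1+t_1^2=1/m\neq0$, so $z_1(c)\in T$ and $z$ is nonconstant on the curve $\{c\}\times\tilde C$. The valuation of this curve is thus trivial on $\Kb(z)$. Along the curve we have $u=-1$, and $v$ has a pole. So $X$ is nonzero and has positive valuation. Hence $X$ is transcendental over $\Kb(z)$, and $\Phi$ is dominant.
\end{proof}

\subsection{Cohomology of the curves}\label{sub-curves}
For the rest of this section we assume $T[n]\subset T(K)$ and fix $\chi$ of order $d>1$. Write $H=H_\chi$, and let $\tilde H$ be the $\chi$-eigenspace in $H^1(\tilde C)$. Let $\iota$ be the involution $(z,y)\mapsto(-z,y)$ of $C$. Choose $e\in T(\Kb)$ such that $[n]e$ is the point $0$ of order two. Since $t*0=-1/t$, the formula
$$
\mu(z,y)=(z*e,\ y/t)
$$
defines an isomorphism $\mu:C\to\tilde C$ over $\Kb$, which commutes with $T[n]$.

\begin{Lem}\label{Lem-curves}
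The space $H$ has dimension $2$, and $\langle\omega,\omega'\rangle=\omega\cup\iota^*\omega'$ is a nondegenerate alternating form on it. The triple $(H,\tilde H,\mu^*)$ is a descent datum.
\end{Lem}

\begin{proof}
The curve $C$ is a $T[n]$-cover of the conic $y^2=r(mt^2-\tilde m)$. It is totally ramified at the four points with $t=\pm i$ and $y^2=-r$, and unramified elsewhere. So (\ref{GOS}) gives $\dim H=2$.

The involution $\iota$ conjugates each translation to its inverse. Thus $\iota^*$ maps $H_\chi$ onto its Poincar\'e dual $H_{\bar\chi}$, and the form is nondegenerate. It is alternating because $\omega'\cup\iota^*\omega=\iota^*\omega'\cup\omega=-\omega\cup\iota^*\omega'$. As $\iota$ is defined over $L$, we get $\det H=\cyc^{-1}$ on $G_L$.

The conjugate of $\mu$ by $g\in G_K$ is given by the same formula with $e$ replaced by $ge$. If $g\in G_L$, it differs from $\mu$ by an element of $T[n]$. If $g\notin G_L$, it is a map $\tilde C\to C$, and its composite with $\mu$ is $(z,y)\mapsto(z*e*ge,-y)$, where $e*ge\in T[n]$. Both $T[n]$ and the involution $y\mapsto-y$ act on $H$ by scalars. This proves the last statement.
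\end{proof}

Let $D_e\subset P_{\Kb}$ be the graph of $\mu\iota$. We view $H\otimes\tilde H$ inside $H^2(P)$ by the K\"unneth formula; the Galois action on it is then the one in Lemma \ref{Lem-linear}. Restriction to $D_e$ is a linear form
$$
B:H\otimes\tilde H\to\Ql(-1),\qquad B(\omega\otimes\omega')=\langle\omega,\mu^*\omega'\rangle .
$$
By Lemma \ref{Lem-curves}, its kernel is the $3$-dimensional space $\Sigma$ of Lemma \ref{Lem-linear}.

\begin{Lem}\label{Lem-sign}
$G_K$ acts on $(H\otimes\tilde H)/\Sigma$ by $\epsilon\cyc^{-1}$, where $\epsilon=\theta_{2-\zeta-\zeta^{-1}}$.
\end{Lem}

\begin{proof}
The curve $D_e$ is given by $z_1*z_2=e$ and $y_1=-t_1y_2$. The first equation implies $t_1t_2=1$, so the second can also be written $y_2=-t_2y_1$. The equations are thus symmetric in the two factors, and $gD_e=D_{ge}$ for every $g\in G_K$.

Write $ge=e*\kappa_g$ with $\kappa_g\in T[n]$. The point $e*e$ lies in $T[n]$ and so is rational; hence $\kappa_g$ has order at most $2$. Since $D_{ge}=(1,\kappa_g)D_e$, the action on the quotient is $\epsilon\cyc^{-1}$ with $\epsilon(g)=\chi(\kappa_g)=\pm1$.

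The kernel of $\chi$ is $T[n/d]$. So $\epsilon(g)=1$ if and only if $g$ fixes $[n/d]e$. This point and the rational group $T[d]$ generate $T[2d]$. Hence $\epsilon$ is the character of $K(T[2d])/K$. Choose a generator $(\alpha,\beta)$ of $T[2d]$ with $(\alpha+i\beta)^2=\zeta$. Its square $(\alpha^2-\beta^2,2\alpha\beta)$ is rational, and $4\beta^2=2-\zeta-\zeta^{-1}\neq0$. Therefore $K(\alpha,\beta)=K(\beta)=K(\sqrt{2-\zeta-\zeta^{-1}})$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}
Let $\Gamma:H^2(\cA_n)\to H^2(P)$ be induced by the closure of the graph of $\Phi$, and let ${}^t\Gamma$ be its transpose. Both maps commute with $G_K$, because $\Phi$ is defined over $K$.

\begin{Prop}\label{Prop-coh}
$\Gamma$ maps $V_\chi$ isomorphically onto $\Sigma$, and ${}^t\Gamma\,\Gamma=\deg\Phi$ on $V_\chi$.
\end{Prop}

\begin{proof}
We work over $\Kb$. The function $w(z)=w(z_1)w(z_2)$ on $P$ is indeterminate only at the eight points where $(z_1,z_2)=\pm(i,-i)$. The curves $C$ and $\tilde C$ are unramified over the points $\pm i$ of the $z$-line. So at each of the eight points $w(z)$ is a quotient of two local coordinates. Blowing them up once gives a surface $P_1$ on which $z$ is a morphism to $\PP^1$. The group $T[n]^2$ fixes each of the eight points, so it preserves each of the eight exceptional curves.

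Blow up $P_1$ further until $\Phi$ becomes a morphism $\Psi:P_2\to\cA_n$, and let $\nu:P_2\to P$ be the contraction. Then $\Gamma=\nu_*\Psi^*$. Let $\xi\in V_\chi$, and let $Z\subset P_2$ be an irreducible curve contracted by $\nu$. We claim that $\xi\cdot\Psi_*Z=0$.
\begin{enumerate}
\item[(a)] If $Z$ is contracted in $P_1$, then $z$ is constant on $Z$. So $\Psi_*Z$ is supported in a fibre, and it is orthogonal to $\xi$ by the definition of $V_\chi$.
\item[(b)] Otherwise $Z$ is the strict transform of one of the eight curves. By equivariance $\Psi(Z)$ is stable under $T[n]$. So the class $\Psi_*Z$ is invariant, and it is orthogonal to $\xi$ because $\chi\neq1$.
\end{enumerate}
Thus $\Psi^*\xi$ is orthogonal to all curves contracted by $\nu$, which means that $\Psi^*\xi=\nu^*\Gamma\xi$. Applying $\Psi_*$ gives ${}^t\Gamma\,\Gamma\xi=\deg(\Phi)\,\xi$. In particular $\Gamma$ is injective on $V_\chi$.

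By equivariance, $\Gamma\xi$ lies in the $(\chi,\chi)$-eigenspace of $H^2(P)$, which is $H\otimes\tilde H$. Let $D'\subset P_2$ be the strict transform of $D_e$. The function $z$ is constant on it, so
$$
B(\Gamma\xi)=\nu^*\Gamma\xi\cdot D'=\xi\cdot\Psi_*D'=0 .
$$
Hence $\Gamma V_\chi\subset\Sigma$. Equality follows from Lemma \ref{Lem-dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Part (1) is Proposition \ref{Prop-map}. For part (2), Proposition \ref{Prop-coh} gives $V_\chi\simeq\Sigma$, and Lemmas \ref{Lem-linear} and \ref{Lem-sign} identify $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{sec-main}

In this section $n=4$ and $\chi(\sigma)=\sqrt{-1}$, so that $V_\chi=(V_\ell)_{a,s}$. Here $\zeta+\zeta^{-1}=0$, and Theorem \ref{Thm2} reads
\begin{equation}\label{n4}
\theta_{1-a}\otimes(V_\ell)_{a,s}\simeq\Sym^2_KH .
\end{equation}
It remains to compare the descent data $(H,\tilde H,\mu^*)$ and $(H^1(E),H^1(\tilde E),\varphi^*)$.

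\subsection{The elliptic quotient of $C$}
In the coordinates $\alpha,\beta$ of subsection \ref{sub-GT} we have $t=(\alpha^2-\beta^2)/(2\alpha\beta)$. Put $\eta=2\sqrt{-2/r}\,\alpha\beta y$. Then $C$ is given by
$$
\alpha^2+\beta^2=1,\qquad\eta^2=-2(m-4\alpha^2\beta^2).
$$
If $x=-2\alpha^2$, then $x^2+2x=-4\alpha^2\beta^2$. So we have a nonconstant morphism
$$
\pi=(-2\alpha^2,\ \alpha\eta):C\longrightarrow E
$$
over $\Kb$. Define $\tilde\eta$ and $\tilde\pi:\tilde C\to\tilde E$ in the same way. Put
$$
p=\pr_\chi\pi^*:H^1(E)\to H,\qquad\tilde p=\pr_\chi\tilde\pi^*:H^1(\tilde E)\to\tilde H .
$$
We take for $e$ the point with $w(e)=(1-i)/\sqrt2$.

\begin{Lem}\label{Lem-quotient}
\begin{enumerate}
\item We have $\pi_*p=\frac12\deg\pi$. Hence $p$ is an isomorphism, and so is $\tilde p$.
\item The map $\mu^*\tilde p$ is a nonzero scalar multiple of $p\,\varphi^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
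(1) The automorphisms $\sigma$ and $\iota$ are given by
$$
\sigma(\alpha,\beta,\eta)=(\beta,-\alpha,-\eta),\qquad\iota(\alpha,\beta,\eta)=(\alpha,-\beta,-\eta).
$$
So $\pi\sigma^2=-\pi$ and $\pi\iota=-\pi$. The first relation gives $\pi^*=\pr_\chi\pi^*+\pr_{\bar\chi}\pi^*$. The second, together with $\iota^*\pr_\chi\iota^*=\pr_{\bar\chi}$, shows that the two terms have the same composite with $\pi_*$. Since $\pi_*\pi^*=\deg\pi$, the formula follows.

(2) The pullback of $\alpha$ by $\mu$ is $(\alpha+\beta)/\sqrt2$, and that of $\beta$ is $(\beta-\alpha)/\sqrt2$. So $4\alpha^2\beta^2$ pulls back to $1-4\alpha^2\beta^2$, and $\tilde\eta^2$ pulls back to $-\eta^2$. By (\ref{isogeny}), the $x$-coordinate of $\tilde\varphi\tilde\pi$ is $-\tilde\eta^2/(8\alpha^2)$. Hence that of $\tilde\varphi\tilde\pi\mu$ is
$$
\frac{\eta^2}{4(\alpha+\beta)^2}.
$$
On the other hand, $\pi-\pi\sigma$ is the sum in $E$ of the points $(-2\alpha^2,\alpha\eta)$ and $(-2\beta^2,\beta\eta)$. The chord through them has slope $-\eta/(2(\alpha+\beta))$. Their $x$-coordinates add up to $-2$, so the $x$-coordinate of the sum is the square of this slope. Therefore
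$$
\tilde\varphi\tilde\pi\mu=\pm(\pi-\pi\sigma).
$$
Passing to $H^1$ and applying $\pr_\chi$, we get $\mu^*\tilde p\,\tilde\varphi^*=\pm(1-\chi(\sigma))\,p$. Now compose with $\varphi^*$ and use $\tilde\varphi^*\varphi^*=-2$.
\end{proof}

\subsection{Comparison of the two representations}

\begin{proof}[Proof of Theorem \ref{Thm1}]
The conjugate of $\pi$ by $g$ is $\pm\pi$ if $g\in G_L$, and $\pm\tilde\pi$ otherwise. In the first case $gp=\pm pg$. In the second, $\mu^*gp=\pm\mu^*\tilde pg$, which is a scalar multiple of $p\,\varphi^*g$ by Lemma \ref{Lem-quotient}. So $p$ is an isomorphism between the projective representations attached to the two descent data. Thus $\Sym^2_KH\simeq\Sym^2_KH^1(E)$, and (\ref{n4}) gives the first statement.

Let $\mathfrak p$ be as in the theorem. Then $r$, $m$ and $\tilde m$ are units above $\mathfrak p$. So $L/K$ and $\theta_{1-a}$ are unramified at $\mathfrak p$, and $E$ has good reduction at $\mathfrak P$. Hence $(V_\ell)_{a,s}$ is unramified at $\mathfrak p$. The value $\theta_{1-a}(F_{\mathfrak p})$ is $\bigl(\frac2q\bigr)$ if $\mathfrak P$ has norm $q$, and $-\bigl(\frac2q\bigr)$ otherwise. As $\cyc(F_{\mathfrak p})^{-1}=q$, Lemma \ref{Lem-trace} gives (\ref{trace}).
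\end{proof}

\begin{Rmk}\label{Rmk-Duan}
Take $K=\Q(\sqrt{-3})$, $a=-\sqrt{-3}$ and $r=i(\sqrt{-3}-1)/2$. Then $1-a\in-2K^{\times2}$, and the quadratic twist of $E_a$ by $(i-1)/2$ is
$$
y^2=x^3+(i-1)x^2+\Bigl(-\frac i4+\frac{\sqrt{-3}}8-\frac18\Bigr)x .
$$
These are the character $\theta_{-2}$ and the curve of \cite[Thm.~1.1]{Duan}. The 2019 arXiv version of that paper pairs this curve with $a=+\sqrt{-3}$, so one of the two square roots there has to be conjugated. The sign does matter. Over $\F_{13}$, where $\sqrt{-3}=\pm6$, counting points on the fibres gives the trace $-3$ for $a=6$ and the trace $9$ for $a=-6$. This agrees with (\ref{trace}), since $\tau=\pm4$ and $\tau=\pm2$ respectively.
\end{Rmk}

\section{Algebraic cycles and proof of Theorem \ref{Thm3}}\label{sec-cycles}

\subsection{Chow motives}
We return to the setting of subsection \ref{sub-curves}, and take coefficients in the field generated by the values of $\chi$. Put $D_\chi=(\pr_\chi\otimes\pr_\chi)D_e$. Then $B$ is the intersection with $D_{\bar\chi}$. By Lemma \ref{Lem-curves} for $\bar\chi$, the class of $D_\chi$ is dual to a nonzero alternating form on $H_{\bar\chi}$. So it is a nonzero antisymmetric tensor, and it does not lie in $\Sigma$. In other words,
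\begin{equation}\label{nonzero}
B(D_\chi)=D_{\bar\chi}\cdot D_\chi\neq0 .
\end{equation}

Let $(Z_j)$ and $(Z_j^\vee)$ be dual bases of the subspace of $\operatorname{Pic}((\cA_n)_{\Kb})\otimes\Q$ spanned by the zero section and the fibre components. The correspondences
$$
\pr_\chi\circ\Bigl(1-\sum_jZ_j^\vee\times Z_j\Bigr)\ \text{ on }\cA_n,\qquad
\pr_\chi\otimes\pr_\chi-\frac{D_{\bar\chi}\times D_\chi}{D_{\bar\chi}\cdot D_\chi}\ \text{ on }P
$$
are idempotent. They are $G_K$-invariant; for the second, note that $G_K$ acts on both $D_\chi$ and $D_{\bar\chi}$ by the sign $\epsilon$ of Lemma \ref{Lem-sign}. So they define Chow motives over $K$. Since $\cA_n$ has no odd cohomology, the realizations are $V_\chi$ and $\Sigma$.

\begin{Prop}\label{Prop-Chow}
The graph of $\Phi$ induces an isomorphism between these two Chow motives over $K$.
\end{Prop}

\begin{proof}
The graph and its transpose give morphisms in both directions. By Proposition \ref{Prop-coh}, both composites act on cohomology as $\deg\Phi$. Over $\Kb$, both motives are summands of the motive of $P_2$, which is a blow-up of a product of curves. So they are finite dimensional in the sense of Kimura, and their homologically trivial endomorphisms are nilpotent \cite{Kim}. Rational Chow groups over $K$ inject into those over $\Kb$. Hence each composite is the sum of a nonzero scalar and a nilpotent endomorphism, and so is invertible.
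\end{proof}

\subsection{Proof of Theorem \ref{Thm3}}

\begin{proof}
(1) Suppose $E$ has no complex multiplication. By Serre's theorem \cite[Ch.~IV]{Ser}, the Galois image on its Tate module is open in $\mathrm{GL}_2(\mathbb Z_\ell)$. So $\Sym^2H^1(E)$ is irreducible on every open subgroup of $G_L$. Suppose instead that $E$ has complex multiplication. Its endomorphisms of trace zero span a line in $\End(H^1(E))$ which is stable under conjugation by every $A_g$. Now $\Sym^2_KH^1(E)$ is a twist of the conjugation action on the trace zero part of $\End(H^1(E))$, so it is reducible. Theorem \ref{Thm1} gives the first assertion.

Let $E_0$ be as in the statement. On an open subgroup, $H^1(E_0)$ and $H^1(E)$ have isomorphic adjoint representations and the same determinant. So they differ there by a character of order at most $2$. By Faltings' isogeny theorem \cite{Fal}, there is an isogeny $\psi:E\to E_0$ over $\Kb$. Suppose that some $g\in G_F$ is not in $G_L$. The conjugate of $\psi$ by $g$ is an isogeny $\tilde E\to E_0$ of the same degree. Composing its dual with $\psi$ gives an isogeny $E\to\tilde E$ of square degree. This is impossible, because every such isogeny is a rational multiple of $\varphi$ and $\deg\varphi=2$.

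(2) Over a finitely generated field, the Tate conjecture for divisors holds for every smooth projective variety that is dominated by a product of curves, and it holds over $K$ if it holds over a finite separable extension \cite{Tat}. Apply Theorem \ref{Thm2}(1) over $L$.

(3) The surface $\cA_4$ has four fibres $I_8$, two fibres $I_4$ and eight fibres $I_1$. So $\dim H^2(\cA_4)=46$. The orthogonal complement of the three spaces $V_\chi$ with $\chi\neq1$ has dimension $37$. It is spanned by the zero section, the fibre components and classes pulled back from the rational surface $\cS$, and hence by divisors.

By Proposition \ref{Prop-coh}, $\Gamma$ identifies the algebraic part of $V_\chi$ with that of $\Sigma$. By (\ref{nonzero}), the latter has codimension one in the algebraic part of $H\otimes\tilde H$. If $\chi$ has order $4$, then $p\otimes\tilde p$ and its inverse are induced by correspondences (Lemma \ref{Lem-quotient}). So the algebraic part of $H\otimes\tilde H$ has dimension $\rank\Hom_{\Kb}(E,\tilde E)=\rank\End_{\Kb}(E)$.

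Over $\Kb$, the substitution $t=i(w^4+1)/(w^4-1)$ identifies $C$ with $y^2=w^8+2rw^4+1$. This curve maps to $E_a^\flat$ by $(w,y)\mapsto(w^4,w^2y)$, and $\sigma$ changes the sign of the map. So the map identifies $H^1(E_a^\flat)$ with $H_\chi$ for the character of order $2$. As $\tilde C\simeq C$, the corresponding dimension is $\rank\End_{\Kb}(E_a^\flat)$. The Picard number is therefore
$$
37+2\bigl(\rank\End_{\Kb}(E)-1\bigr)+\bigl(\rank\End_{\Kb}(E_a^\flat)-1\bigr).
$$

(4) The pullbacks by $\pi$, by $\pi\sigma$ and by the map to $E_a^\flat$ span $H^1(C)$. So the Jacobians of $C$ and $\tilde C$ are isogenous to $E^2\times E_a^\flat$ over $\Kb$. The motive of $\cA_4$ is a summand of that of $P_2$. Hence, after a finite extension of $K$, the motive of any power of $\cA_4$ is a summand of a sum of Tate twists of motives of products of elliptic curves. Such products satisfy the Hodge conjecture over $\mathbb C$ \cite{Ima} and the Tate conjecture over finite fields \cite{Spi}.
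\end{proof}

\begin{Rmk}
For $a\in\Q$, the curves $E_a$ with complex multiplication are listed in \cite[\S4]{Nas}, where the parameter is $2/(1+a)$. With Theorem \ref{Thm3}(1), that list shows that the $G_\Q$-representation $(V_\ell)_{a,s}$ is reducible for exactly fourteen values of $a$. They are those for which $2/(1+a)$ is one of
$$
9,\ \ 81,\ \ 7^4,\ \ 99^2,\ \ 99^4,\ \ -4,\ \ -48,\ \ -324,\ \ -25920,\ \ -882^2,\ \ \tfrac{81}{32},\ \ \tfrac{81}{256},\ \ -\tfrac{9}{16},\ \ -\tfrac{3969}{256}.
$$
\end{Rmk}

\end{document}
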